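# A short proof of the McIver–Morgan rule for almost-certain termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** McIver and Morgan showed that a probabilistic and demonic program terminates with probability one if it has a non-negative super-martingale $V$ that satisfies a progress condition. We prove their theorem, with its hypotheses unchanged, by expanding one square and taking one supremum. The proof shows directly that the termination probability is at least $(1-V/H)^2$ wherever $V<H$. It uses no zero-one law, optional stopping or martingale convergence. The same calculation gives an explicit rate of termination, of optimal order for the symmetric random walk.

## 1 Introduction

Our subject is the soundness of a termination rule for programs in which every step has two parts: a demon picks a distribution, and the next state is sampled from it. The rule is due to McIver and Morgan [12], and says roughly:

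> Suppose a non-negative variant does not increase on average and, for each height $H$, has a definite chance of dropping by a definite amount whenever it lies in $(0,H]$. Then it reaches zero with probability one.

The original proof follows the program over many steps. It stops the program when the variant leaves $(0,H]$, bounds the probability of a long run of drops, and applies a zero-one law to conclude that the stopped program terminates. It then carries the super-martingale inequality from single steps to the moment of stopping, so as to bound the probability of leaving at the top. Finally it transfers that bound to the unstopped program.

We show that it is enough to look at one step. We write down a candidate lower bound for the termination probability, and let $M$ be the supremum of the amounts by which it fails. If $M$ were positive, one transition would give $M\le M-c$ for a constant $c>0$.

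The paper provides:

1. a self-contained proof of soundness [12, Thm. 1], for arbitrary state spaces and arbitrary demonic choice (§4.1); and
2. as a by-product, a bound on the probability of running for more than $n$ steps, with no restriction on the size of the variant's jumps (§§5–6).

## 2 Description of the rule

### 2.1 Setting

The state space $S$ is any non-empty set, partitioned into terminal states $S_0$ and running states $S_*$. Each $s\in S_*$ has a non-empty set $T(s)$ of discrete probability distributions on $S$, from which the demon chooses. The sets $T(s)$ and the supports of their members may be infinite.

We write $\mathcal E_\delta f$ for the expected value of $f$ under $\delta$, and $x^+$ for $\max(x,0)$. Arithmetic and inequalities on functions are pointwise.

### 2.2 The conditions of the rule

**Variant.** There is a function $V\colon S\to[0,\infty)$ that vanishes exactly on $S_0$.

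**Super-martingale.** Every $s\in S_*$ and $\delta\in T(s)$ satisfy $\mathcal E_\delta V\le V(s)$.

**Progress.** There are non-increasing functions $p\colon(0,\infty)\to(0,1]$ and $d\colon(0,\infty)\to(0,\infty)$ such that every $s\in S_*$ and $\delta\in T(s)$ satisfy
$$\delta\{s' \mid V(s')\le v-d(v)\}\ \ge\ p(v),\qquad\text{where } v=V(s).$$

The rule concludes that $S_0$ is reached with probability one from every state, whatever the demon does.

### 2.3 Other approaches

**McIver, Morgan, Kaminski and Katoen** [13] prove the rule within a weakest-pre-expectation logic. They keep the truncation at $H$, and appeal to earlier loop rules, among them the bounded-variant rule of [11], which rests on the zero-one law.

**Majumdar and Sathiyanarayana** [10] prove that the rule is relatively complete for their class of programs, and give a version in which the super-martingale and the variant are separate functions. Their soundness proof divides the executions into classes, treated by variant arguments and martingale theory. Rules of this kind have since been carried to discrete-event systems [6] and to $\omega$-regular properties [1].

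**Huang, Fu and Chatterjee** [3] obtain a related rule from an exponential martingale and optional stopping (see §6). **Kenyon-Roberts and Ong** [4] use martingale theory to justify "antitone" ranking functions for a probabilistic lambda calculus.

The shortest alternative we know is the **standard martingale-convergence argument**. Fix the demon's strategy and construct the measure on infinite runs. By Doob's convergence theorem, $V$ converges along almost every run, and so is bounded along it. By Lévy's conditional Borel–Cantelli lemma, almost every non-terminating run with $V\le H$ throughout has infinitely many drops of size at least $d(H)$, which contradicts convergence. That argument is brief because those two theorems [15, Chs. 11–12] do the work. The proof below needs neither of them, and never considers a run.

## 3 Treatment of demonic nondeterminism

Let $t(s)\in[0,1]$ be the probability of termination guaranteed from $s$, that is, the infimum over the demon's behaviours. All we need from the semantics is
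$$t=1\ \text{ on } S_0,\qquad\qquad t(s)\ \ge\ \inf_{\delta\in T(s)}\mathcal E_\delta\, t\quad\text{for } s\in S_*. \tag{1}$$

In the fixed-point semantics of [11, 12], this holds by definition: with equality in place of $\ge$, it is the loop's fixed-point equation, and $t$ is its least solution.

It is also immediate if the demon is an explicit scheduler, even a randomised one that remembers the past. After the first choice $\delta$ and the first successor $s'$, what remains is a scheduler starting at $s'$, under which termination has probability at least $t(s')$. Averaging gives (1).

## 4 Proof of the rule

### 4.1 Proof of soundness

**Theorem 1** (McIver and Morgan). *Under the conditions of §2.2, $t(s)=1$ for every state $s$.*

**Proof.** Fix $H>0$ and put
$$W=(1-V/H)^+,\qquad c=p(H)\,d(H)^2/H^2>0,\qquad M=\sup_S\,(W^2-t)\le1 .$$
It suffices to show that $M\le0$. For then $t\ge W^2$, and $W$ tends to 1 at each state as $H\to\infty$.

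Suppose that $M>0$. Take any state $s$ with $W(s)^2>t(s)$, and write $w=W(s)$. Then $t(s)<1$ and $w>0$, so $s\in S_*$ and $0<V(s)<H$. Thus $w=1-V(s)/H$, and so
$$W-w\ \ge\ (V(s)-V)/H\qquad\text{on all of } S. \tag{2}$$

Let $\delta\in T(s)$. By (2) and *super-martingale*, $\mathcal E_\delta(W-w)\ge0$. By (2) and *progress*, with $p$ and $d$ non-increasing, $W-w\ge d(H)/H$ with probability at least $p(H)$. Therefore
$$\mathcal E_\delta\big[W^2\big]\ =\ w^2+2w\,\mathcal E_\delta(W-w)+\mathcal E_\delta\big[(W-w)^2\big]\ \ge\ w^2+c. \tag{3}$$

Since $t\ge W^2-M$ everywhere, (1) and (3) give $t(s)\ge w^2+c-M$. So $W^2-t$ is at most $M-c$ wherever it is positive. Taking the supremum gives $M\le M-c$, a contradiction. $\square$

### 4.2 Discussion of the proof

**Why take a square?** For $W$ itself we know only that the expected value does not decrease, which would lead to the useless $M\le M$. In the expansion (3) each hypothesis controls one term: *super-martingale* the linear term, and *progress* the quadratic one.

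**Why is there no need to stop the program at height $H$?** Where $V\ge H$, the proposed lower bound is zero and cannot fail. So we never examine a transition from such a state. Transitions into such states are covered by (2), however far they overshoot.

**Where has the zero-one law gone?** Its task was to prove that the stopped program terminates, as a preliminary to asking where it stops. We need no such intermediate statement, because we compare $W^2$ directly with the termination probability of the original program.

**Must the supremum, or the demon's best choice, be attained?** No. The constant $c$ is the same for all the states and distributions considered. That is why no finiteness, compactness or continuity assumption appears.

## 5 A quantitative version of the rule

Let $t_n(s)$ be the probability, guaranteed from $s$, of terminating within $n$ transitions. As in §3, we have $t_n=1$ on $S_0$, and $t_{n+1}(s)\ge\inf_{\delta\in T(s)}\mathcal E_\delta\,t_n$ for $s\in S_*$. Adding this index to the proof gives a rate. We also weaken *progress* to the second-moment bound that the calculation needs.

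**Theorem 2.** *Let $V$ satisfy the variant and super-martingale conditions. Let $H,\sigma>0$ be such that*
$$\mathcal E_\delta\Big[\big((V(s)-V)^+\big)^2\Big]\ \ge\ \sigma^2 \tag{4}$$
*whenever $0<V(s)<H$ and $\delta\in T(s)$. Then $t_n\ge1-2V/H$ for every integer $n\ge H^2/\sigma^2$.*

**Proof.** Keep $W=(1-V/H)^+$, and put $c=\sigma^2/H^2$ and $M_n=\sup_S(W^2-t_n)$.

Take any $s$ with $W(s)^2>t_{n+1}(s)$, and write $w=W(s)$. As before, $0<V(s)<H$ and (2) holds. For every $\delta\in T(s)$, (2) and (4) give $\mathcal E_\delta[(W-w)^2]\ge c$, so (3) holds too. Since $t_n\ge W^2-M_n$, we get $t_{n+1}(s)\ge w^2+c-M_n$. Hence
$$M_{n+1}\ \le\ (M_n-c)^+ .$$
As $M_0\le1$, induction gives $M_n\le(1-nc)^+$. For $n\ge1/c$ we therefore have $t_n\ge W^2\ge2W-1\ge1-2V/H$. $\square$

*Progress* implies (4) with $\sigma^2=p(H)d(H)^2$. So under the original rule, the probability that a program started at $s$ is still running after $\lceil H^2/(p(H)d(H)^2)\rceil$ steps is at most $2V(s)/H$.

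If one $\sigma$ serves for all $H$, we may take $H=\sigma\sqrt n$ and obtain
$$1-t_n(s)\ \le\ \frac{2V(s)}{\sigma\sqrt n}\qquad(n\ge1). \tag{5}$$

## 6 Relation to the rule of Huang, Fu and Chatterjee

In place of *progress*, the rule of [3] assumes that $\mathcal E_\delta|V(s)-V|\ge\varepsilon$ at all running states, for a fixed $\varepsilon>0$. It bounds the tail of the termination time by $O(n^{-1/2})$ when the jumps of $V$ are bounded, and by $O(n^{-1/6})$ in general.

In our discrete setting the better exponent always applies. Put $D=V(s)-V$. Since $D^+=(|D|+D)/2$ and $\mathcal E_\delta D\ge0$, we have $\mathcal E_\delta D^+\ge\varepsilon/2$. By Cauchy–Schwarz, (4) holds with $\sigma=\varepsilon/2$. Then (5) gives $1-t_n(s)\le4V(s)/(\varepsilon\sqrt n)$, whether or not the jumps are bounded.

## 7 Examples

### 7.1 The symmetric random walk (terminates)

Take $S=\mathbb Z$ and $S_0=\{0\}$, with steps of $\pm1$ equally likely. The variant $V(s)=|s|$ satisfies the rule with $p=1/2$ and $d=1$, and (5) gives $1-t_n(1)\le\sqrt{8/n}$. The exact value is $\binom{n}{\lfloor n/2\rfloor}2^{-n}\sim\sqrt{2/(\pi n)}$ [2, Ch. III]. So the exponent in (5) cannot be improved.

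### 7.2 A biased random walk (non-terminating)

On the non-negative integers, with $S_0=\{0\}$, step down with probability $1/3$ and up otherwise. Then $t(s)=2^{-s}$ [2, Ch. XIV]. As noted in [12], $V(s)=2-2^{1-s}$ is nevertheless a martingale that can decrease from every running state.

For $H>2$, the bound $t\ge W^2$ is false at all large $s$. The proof does not apply because the left side of (4) is $4^{1-s}/3$. This is positive at each running state but has infimum zero, so there is no constant $c>0$ to subtract from $M$.

## 8 Related historical results

The ingredients of our proof are old.

**Quadratic potentials.** Turning variance into drift by squaring is a standard device. Luby, Randall and Sinclair [9] use a quadratic of this shape to bound coupling times. Levin, Peres and Wilmer [8, Prop. 17.20] combine one with optional stopping to obtain a bound of the form (5) for super-martingales with bounded increments. Labbé and Lacoin [7, App. B] give a continuous-time relative.

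**Concave changes of variant.** McIver and Morgan themselves observe that a strictly concave function of $V$ turns *progress* into strict expected decrease [12, §5]. They use this to compare two forms of their rule, with soundness still resting on the zero-one argument. Our $1-W^2$ is a concave function of $V$ too, chosen to be constant from $H$ upwards.

**Maximum principles.** Comparing a solution with a strict sub-solution through the supremum of their difference is the classical method of maximum principles [14]. In program verification, Kura, Unno and Tsukada [5] bound least fixed points from below by pairing a sub-invariant with a ranking super-martingale. Here $W^2$ plays both roles.

What we add is the combination. Cutting the quadratic off at zero means that (3) is needed only where the hypotheses supply it. The comparison with $t$ then proves the whole theorem, without stopping times.

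## 9 Conclusion

The McIver–Morgan rule has hypotheses about single transitions, and its soundness can be proved by reasoning about a single transition. Beyond the one-step property (1) of the termination probability, the proof uses only linearity and monotonicity of expected values. We expect this to make it easy to teach and to mechanise.

## References

1. A. Abate, M. Giacobbe, S. Ichtchenko and D. Roy. Complete $\omega$-regular supermartingale certificates. *LICS*, 2026. arXiv:2605.21134.
2. W. Feller. *An Introduction to Probability Theory and Its Applications*, vol. I, 3rd ed. Wiley, 1968.
3. M. Huang, H. Fu and K. Chatterjee. New approaches for almost-sure termination of probabilistic programs. *APLAS*, 2018. arXiv:1806.06683.
4. A. Kenyon-Roberts and L. Ong. Supermartingales, ranking functions and probabilistic lambda calculus. *LICS*, 2021. arXiv:2102.11164.
5. S. Kura, H. Unno and T. Tsukada. Supermartingales for unique fixed points: a unified approach to lower bound verification. *Proc. ACM Program. Lang.* 10(PLDI), article 270, 2026. arXiv:2504.04132.
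6. M. Labbadi, R. Majumdar, V. R. Sathiyanarayana and S. Soudjani. Formal reasoning about performance models. arXiv:2609.37728, 2026.
7. C. Labbé and H. Lacoin. Mixing time and cutoff for the weakly asymmetric simple exclusion process. arXiv:1805.12213, 2018.
8. D. A. Levin, Y. Peres and E. L. Wilmer. *Markov Chains and Mixing Times*, 1st ed. American Mathematical Society, 2009.
9. M. Luby, D. Randall and A. Sinclair. Markov chain algorithms for planar lattice structures. *SIAM J. Comput.* 31(1):167–192, 2001.
10. R. Majumdar and V. R. Sathiyanarayana. Sound and complete proof rules for probabilistic termination. *Proc. ACM Program. Lang.* 9(POPL):1871–1902, 2025. arXiv:2404.19724.
11. A. McIver and C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer, 2005.
12. A. McIver and C. Morgan. A new rule for almost-certain termination of probabilistic- and demonic programs. arXiv:1612.01091, 2016.
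13. A. McIver, C. Morgan, B. L. Kaminski and J.-P. Katoen. A new proof rule for almost-sure termination. *Proc. ACM Program. Lang.* 2(POPL), article 33, 2018. arXiv:1711.03588.
14. M. H. Protter and H. F. Weinberger. *Maximum Principles in Differential Equations*. Prentice-Hall, 1967.
15. D. Williams. *Probability with Martingales*. Cambridge University Press, 1991.
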